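\documentclass[preprint,aps,12pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}
\def\im{\mathop{\rm Im}}
\def\re{\mathop{\rm Re}}
\def\zb{\bar z}
\def\tb{\bar t}
\def\ah{\hat\alpha}
\def\V{{\cal V}}
\def\A{{\cal A}}

\begin{document}
\title{The decays $B\to\psi(2S)\pi(K),\eta_c(2S)\pi(K)$ beyond the next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertex corrections to $B$ decays into an $S$-wave charmonium and a pion or kaon have so far been used at one loop. We derive all terms of order $\beta_0^{n-1}\alpha_s^n$ at leading power, with the exact dependence on the charmonium mass and on the charm-quark velocity. We find that: (a) The absorptive part is an elementary average of the running coupling over momentum transfers below about 2 GeV. For the $2S$ states it exceeds its one-loop value by a factor of more than three, and it is about $25\%$ larger for $\eta_c(2S)$ than for $\psi(2S)$. (b) For central inputs and zero velocity, $Br(B^+\to\eta_c(2S)K^+)$ rises from $(0.2\text{--}0.5)\times10^{-4}$ to $(1.7\text{--}2.1)\times10^{-4}$, and $Br(B^+\to\psi(2S)K^+)$ from $(0.1\text{--}0.6)\times10^{-4}$ to $(1.1\text{--}1.4)\times10^{-4}$. The latter is still five times below the data. The agreement reported in the perturbative QCD approach relies on a massless approximation to the absorptive part. (c) If the charm pair exchanges at most one gluon with the other quarks, the measured rates imply $|A_{CP}(B^+\to\psi(2S)\pi^+)|\le1.7\%$ and $|A_{CP}(B^+\to\psi(2S)K^+)|\le0.10\%$, for any wave functions and any strong phase. The selection rule behind these bounds does not protect the $\eta_c(2S)$ modes.
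\end{abstract}

\maketitle

\section{Introduction}

The radial excitations $\psi(2S)$ and $\eta_c(2S)$ are produced in color-suppressed $B$ decays at substantial rates \cite{pdg},
\begin{align}
Br(B^+\to\psi(2S)K^+)&=(6.27\pm0.24)\times10^{-4},\nonumber\\
Br(B^+\to\psi(2S)\pi^+)&=(2.44\pm0.30)\times10^{-5},\label{data}\\
Br(B^+\to\eta_c(2S)K^+)&=(3.4\pm1.8)\times10^{-4}.\nonumber
\end{align}
We quote the averages used in Ref.~\cite{zhang}, to allow a direct comparison. For the ground state there is also $3.2\sigma$ evidence of direct CP violation \cite{lhcb},
\begin{equation}
A_{CP}(B^+\to J/\psi\pi^+)-A_{CP}(B^+\to J/\psi K^+)=(1.42\pm0.43\pm0.08)\%.\label{lhcb}
\end{equation}

The leading-order coefficient $C_1+C_2/3$ of these decays is small, so rates and strong phases are both sensitive to gluon exchange with the charm pair. In QCD factorization \cite{bbns} the one-loop vertex corrections were calculated for $J/\psi$ by Chay and Kim \cite{chay} and by Cheng and Yang \cite{cheng}, and for $\eta_c$ and $\eta_c(2S)$ by Song, Meng and Chao \cite{song}. These authors used light-cone distribution amplitudes, and their leading-twist rates are seven to ten times too small. Soft exchange has been estimated with light-cone sum rules \cite{melic}.

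The perturbative QCD (pQCD) approach borrows its vertex function from QCD factorization \cite{chen}. With it, Zhang \cite{zhang} obtained next-to-leading-order (NLO) branching ratios which agree with the $K$ modes in Eq.~(\ref{data}) and lie below the $\pi$ mode. He also concluded that a direct CP asymmetry of a few percent would require new physics. His amplitude is dominated by the imaginary part of the vertex function, which is set to its massless value $-3\pi$ for both mesons. Later pQCD studies \cite{later} also stop at one loop. For the CP asymmetries, Frings, Nierste and Wiebusch \cite{fnw} derived bounds from an operator product expansion and $1/N_c$ counting.

More is known when the emitted meson is light. The two-loop vertex corrections are complete \cite{nnlo}, and the terms $\beta_0^{n-1}\alpha_s^n$ have been summed \cite{bnp,np} by the methods of Refs.~\cite{bb,neubert}. Neubert and Pecjak \cite{np} observed that these terms increase the strong phases. To our knowledge, no vertex correction beyond one loop has been given for an emitted charmonium.

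Here we calculate this series for massive charm quarks with arbitrary relative velocity. The main result is Eq.~(\ref{master}), inserted in Eq.~(\ref{borel}). From it we obtain in closed form the absorptive part for any velocity, Eq.~(\ref{imh}). At zero velocity we also obtain the $\beta_0\alpha_s^2$ term, Eq.~(\ref{V12}), and the distribution in the gluon virtuality, Eq.~(\ref{W}). These are derived in Sec.~II. Section III treats the branching ratios and CP asymmetries, and Sec.~IV is a summary. Below, $\psi$ and $\eta_c$ stand for any $^3S_1$ and $^1S_0$ states, and $P$ for $\pi$ or $K$.

\section{The leading-order amplitudes and the vertex corrections beyond next-to-leading order}

For $b\to q'$ transitions, with $q'=d,s$ and $\lambda_p=V_{pb}V^*_{pq'}$, the effective Hamiltonian is \cite{bbl}
\begin{equation}
H_{\rm eff}=\frac{G_F}{\sqrt2}\Big[\lambda_c(C_1O_1+C_2O_2)-\lambda_t\sum_{i=3}^{10}C_iO_i\Big].
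\end{equation}
Here $O_1=(\bar q'_ib_i)_{V-A}(\bar c_jc_j)_{V-A}$ and $O_2=(\bar q'_ib_j)_{V-A}(\bar c_jc_i)_{V-A}$, and $O_{3},\dots,O_{10}$ are the usual penguin operators. We call the massless quark $q'$ simply $s$. Apart from penguin terms, the widths of the charged modes are
\begin{align}
\Gamma(B\to\psi P)&=\frac{G_F^2|\lambda_c|^2}{4\pi}\,f_\psi^2\,f_+^2(m_\psi^2)\,p_{\rm cm}^3\,|a_2|^2,\nonumber\\
\Gamma(B\to\eta_cP)&=\frac{G_F^2|\lambda_c|^2}{16\pi m_B^2}\,f_{\eta_c}^2\,f_0^2(m_{\eta_c}^2)\,(m_B^2-m_P^2)^2\,p_{\rm cm}\,|a_2|^2,\label{width}
\end{align}
with
\begin{equation}
a_2=C_1+\frac{C_2}{N_c}+C_2\,(h+h_{\rm sp}).
\end{equation}
The term $h_{\rm sp}$ describes spectator scattering. The term $h$ comes from the four vertex diagrams, in which a gluon joins $b$ or $s$ to $c$ or $\bar c$. Both vanish at leading order.

We calculate $h$ in the following framework.
\begin{enumerate}
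\item We work at leading power at large recoil. The matrix element of $\bar s\gamma^\mu(1-\gamma_5)b$ is then proportional to the light-like momentum $p^\mu$ of $P$ \cite{charles}.
\item The charmonium is an on-shell color-singlet $S$-wave pair, whose quarks have velocity $v$ in its rest frame. Keeping $v$ finite resums the relativistic corrections from the $c\bar c$ Fock state, as in Ref.~\cite{bodwin}.
\item We keep the full $O(\alpha_s)$ term, and at each higher order the highest power of $\beta_0=11-2n_f/3$. These terms are generated by the one-loop diagrams with an extra factor $(-k^2)^{-u}$ in the gluon propagator \cite{bb}.
\end{enumerate}
Let $S(u)$ be the sum of these modified diagrams divided by the tree amplitude, without the factor $\alpha_sC_F/(4\pi N_c)$.

We set $m_b=1$ and write $\bar y=1-y$ for any variable $y$. The charm quarks have mass $m$ and momenta $p_{1,2}=Q/2\pm q$, and $p_b=Q+p$. Then
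\begin{equation}
Q^2=z,\quad 2p\cdot Q=\zb,\quad m^2=\frac z4(1-v^2),\quad q^2=-\frac{zv^2}4,\quad
x\equiv\frac{p\cdot p_1}{p\cdot Q}=\frac{1+v\xi}2,
\end{equation}
where $\xi=-\hat{\bf q}\cdot\hat{\bf p}$ in the pair rest frame. The $S$-wave projection is the average $\langle\cdots\rangle=\frac12\int_{-1}^1d\xi\cdots$. We put $\sigma=+1$ for $\psi$ and $\sigma=-1$ for $\eta_c$.

Only two charm bilinears will occur, $\V^\mu=\bar u_c\gamma^\mu v_c$ and $\A^\mu=\bar u_c\gamma^\mu\gamma_5v_c$. For the spin singlet, $\V=0$ and $\A\propto Q$. For the triplet polarized along $\hat{\bf p}$, in the pair rest frame,
\begin{equation}
\V\propto\Big(0,\ \hat{\bf p}-(1-\sqrt{1-v^2})(\hat{\bf q}\cdot\hat{\bf p})\,\hat{\bf q}\Big),\qquad
\A\propto(0,\ {\bf q}\times\hat{\bf p}).
\end{equation}
The constants of proportionality do not depend on $\hat{\bf q}$ \cite{braaten}. Define $e=\V$ for $\psi$ and $e=-\A$ for $\eta_c$, and let $n=p\cdot e$, $d_1=\zb\,p_1\cdot e$ and $d_b=\zb\,p_b\cdot e$. With a convenient normalization of $e$,
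\begin{align}
\psi:&\quad n=1-(1-\sqrt{1-v^2})\xi^2,\quad d_1=-zv\xi\sqrt{1-v^2},\quad d_b=\zb n,\nonumber\\
\eta_c:&\quad n=1,\quad d_1=z,\quad d_b=1+z.\label{nd}
\end{align}
The tree amplitude is $\langle n\rangle$.

In the vertex diagrams an octet current creates the pair, and one gluon turns it into a singlet. The color-singlet product of the gluon field with the octet vector current is even under charge conjugation, and the product with the octet axial current is odd. Hence \emph{only the axial current produces $\psi$, and only the vector current produces $\eta_c$}. For the allowed current the attachments to $c$ and $\bar c$ contribute equally.

It is therefore enough to attach the gluon to $c$. With $\Gamma^\mu_\chi=\gamma^\mu(1-\chi\gamma_5)$ and $\chi=\pm$, we have
\begin{equation}
\langle n\rangle S(u)=\Big\langle\int\frac{d^4k}{i\pi^2}\,\frac{(-k^2)^{-u}}{k^2D_1}
\Big(\frac{N_s}{D_s}+\frac{N_b}{D_b}\Big)\Big\rangle,\qquad N_{s,b}=N_{s,b}^+-\sigma N_{s,b}^-,\label{loop}
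\end{equation}
where $D_1=k^2-2k\cdot p_1$, $D_s=k^2+2k\cdot p$, $D_b=k^2-2k\cdot p_b$ and
\begin{align}
N_s^\chi&=\bar u_s(2p_\nu+\gamma_\nu\slashed k)\Gamma_{+\mu}u_b\;\,\bar u_c(2p_1^\nu-\gamma^\nu\slashed k)\Gamma_\chi^\mu v_c,\nonumber\\
N_b^\chi&=\bar u_s\Gamma_{+\mu}(2p_{b\nu}-\slashed k\gamma_\nu)u_b\;\,\bar u_c(2p_1^\nu-\gamma^\nu\slashed k)\Gamma_\chi^\mu v_c.
\end{align}

To reduce the numerators, put $j=\V-\chi\A$ and use
\begin{equation}
\bar u_c\,\slashed l_1\slashed l_2\slashed l_3(1-\chi\gamma_5)\,v_c=\{l_1l_2l_3j\}+\chi\,[l_1l_2l_3j].\label{chis}
\end{equation}
Here $\{l_1l_2l_3l_4\}=\frac14{\rm tr}(\slashed l_1\slashed l_2\slashed l_3\slashed l_4)$. The square bracket is the totally antisymmetric $\epsilon$-tensor term, whose sign convention will drop out. The same identity holds on the $b\to s$ line with $\chi=+$ and $j\to p$. By the chiral Fierz identities, the terms with three Dirac matrices on each line equal $4U_+$ or $4U_-$, where $U_+=k^2\,p\cdot j$ and $U_-=(k\cdot p)(k\cdot j)$. The result is
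\begin{align}
N_s^\chi&=4(p\cdot p_1-p\cdot k)\,p\cdot j+2\{p_1kjp\}+2[p_1kjp]-4U_\chi,\nonumber\\
N_b^\chi&=4(p_b\cdot p_1)\,p\cdot j-2\{jkp_1p\}-2[jkp_1p]-2\{p_bkpj\}-2\chi[p_bkpj]+4U_{-\chi}.\label{Nchi}
\end{align}

After Feynman parametrization, $k$ in the linear terms becomes a multiple of
\begin{equation}
K_s=tp_1-\tb p\qquad\text{or}\qquad K_b=tp_1+\tb p_b,\qquad 0\le t\le1.
\end{equation}
Consider the terms of Eq.~(\ref{Nchi}) without an explicit $\chi$. For $\eta_c$ they combine to $j\to2\V=0$. For $\psi$ they combine to $j\to-2\A$. This vector is orthogonal to $p$, $p_1$ and $p_b$, so only square brackets can survive, and the one in $N_s$ vanishes because $K_s$, $p_1$ and $p$ are linearly dependent. Next, the term $\chi[p_bkpj]$ vanishes for both mesons, since its four vectors lie in the span of $Q$, $q$ and $p$. Finally, for $\psi$ the vector $\A$ drops out of the integrals of $U_\pm$. Under the integral we are left with
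\begin{equation}
N_s=4\big[(k\cdot p)(k\cdot e)-k^2n\big],\qquad N_b=N_s+2(1+\sigma)\,[\A kp_1p].\label{N}
\end{equation}

The remaining bracket is fixed by the Dirac equation, which gives $\bar u_c(\slashed p_1\slashed q\slashed p+\slashed q\slashed p\slashed p_2)v_c=0$. By Eq.~(\ref{chis}) this means $[Qqp\A]=2q^2\,p\cdot\V-2(q\cdot p)(q\cdot\V)$. Inserting Eq.~(\ref{nd}), we find
\begin{equation}
[\A K_bp_1p]=-\tb\,[Qqp\A]=\tfrac12\,\tb\,zv^2(1-\xi^2).
\end{equation}

No scalar integral is needed. Define
\begin{equation}
B_1(u)=\frac{\Gamma(1-2u)\Gamma(1+u)}{\Gamma(2-u)},\qquad B_2(u)=\frac{\Gamma(2-2u)\Gamma(1+u)}{\Gamma(3-u)}.
\end{equation}
For $a=s,b$ and $\Delta_a=K_a^2-i0$, the vector and tensor integrals are
\begin{align}
\int\frac{d^4k}{i\pi^2}\frac{(-k^2)^{-u}\,k^\mu}{k^2D_1D_a}&=-B_1\int_0^1dt\,\Delta_a^{-1-u}K_a^\mu,\nonumber\\
\int\frac{d^4k}{i\pi^2}\frac{(-k^2)^{-u}\,k^\mu k^\nu}{k^2D_1D_a}&=B_2\int_0^1dt\,\Delta_a^{-u}\Big(\frac{g^{\mu\nu}}{2u}-\frac{K_a^\mu K_a^\nu}{\Delta_a}\Big).
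\end{align}
They give our main result,
\begin{equation}
\begin{split}
S(u)=\frac1{\langle n\rangle}\Big\langle&B_2(u)\sum_{a=s,b}\int_0^1dt\,\Delta_a^{-u}\Big[\Big(4-\frac6u\Big)n-\frac{R_a}{\Delta_a}\Big]\\
&-(1+\sigma)\,B_1(u)\,zv^2(1-\xi^2)\int_0^1dt\,\tb\,\Delta_b^{-1-u}\Big\rangle,
\end{split}\label{master}
\end{equation}
where $R_a=4(K_a\cdot p)(K_a\cdot e)$. Explicitly,
\begin{align}
\Delta_s&=t^2m^2-t\tb\,x\zb-i0,&R_s&=2tx\,(td_1-\tb\zb n),\nonumber\\
\Delta_b&=t^2m^2+t\tb\,(z+x\zb)+\tb^{\,2},&R_b&=2(tx+\tb\,)(td_1+\tb d_b).
\end{align}
For $(V-A)\otimes(V+A)$ operators the vector and axial charm currents have the opposite relative sign, so $S\to-S$.

Let $0<z<1$ and $0\le v<1$. Then $\Delta_b$ is positive, $R_s/\Delta_s$ is finite at $t=0$, and the other zero of $\Delta_s$ is avoided by the $i0$ prescription. The $t$ integrals are thus analytic for $\re u<1$. In particular there is no infrared divergence at any order in $v$, and the pole $-6/u$ is purely ultraviolet.

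The only other singularity with $0\le\re u<1$ comes from $B_1$. Since $\int_0^1dt\,\tb\,\Delta_b^{-3/2}=2/(2m+z+x\zb)$, it is
\begin{equation}
S(u)\simeq-\frac{2(1+\sigma)zv^2}{(1-2u)\langle n\rangle}\Big\langle\frac{1-\xi^2}{2m+z+x\zb}\Big\rangle,\qquad u\to\tfrac12.
\end{equation}
So the series has no renormalon ambiguity linear in $\Lambda_{\rm QCD}$ for $\eta_c$, and for $\psi$ the linear ambiguity is real and of order $v^2$. This statement concerns the on-shell pair. It does not constrain power corrections governed by the binding scales.

The ultraviolet subtraction does not depend on masses or momenta. Also, the soft and collinear poles of the separate diagrams multiply the tree-level Dirac structure, so they leave no evanescent remainder when they cancel. We can therefore use the $\overline{\rm MS}$ subtraction with anticommuting $\gamma_5$ from the massless case, Eqs.~(7) and (19) of Ref.~\cite{np}. With $\ah=\beta_0\alpha_s(\mu)/4\pi$ and $\ell=\ln(\mu^2/m_b^2)+5/3$, it gives
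\begin{equation}
h=\frac{C_F}{N_c\beta_0}\bigg\{\int_0^{\ah}\frac{dy}y\Big[\frac{\gamma(y)}y-6\Big]+\int_0^\infty du\,e^{-u/\ah}\Big[e^{\ell u}S(u)+\frac6u\Big]\bigg\},\label{borel}
\end{equation}
\begin{equation}
\gamma(y)=\frac{2y(3+2y)(1-y)\Gamma(4+2y)}{3\Gamma(1-y)\Gamma^2(2+y)\Gamma(3+y)}=6y-y^2-\frac{65}6y^3+\dots
\end{equation}
The Taylor coefficients in $\ah$ are unambiguous, and we define their sum by the principal value. If $S(u)=\int d\tau\,\tau^{-u}W(\tau)$, the second integral in Eq.~(\ref{borel}) equals \cite{neubert}
\begin{equation}
{\rm P}\!\!\int_0^\infty\frac{d\tau}{\ln(\tau/\tau_L)}\Big[W(\tau)+\frac6\tau\,\theta(\tau-e^\ell)\Big],\qquad\tau_L=e^{\ell-1/\ah}.\label{pv}
\end{equation}

We now extract the absorptive part. It comes from the region $0<t<t_0$, where $\Delta_s$ is negative. Define
\begin{equation}
t_0=\frac{x\zb}{m^2+x\zb},\qquad\tau_0=x\zb\,t_0,\qquad\rho=\frac{m^2n-xd_1}{m^2+x\zb}.
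\end{equation}
With $t=t_0y$ we have $\Delta_s^{-u}=e^{i\pi u}(\tau_0y\bar y)^{-u}$, and the square bracket in Eq.~(\ref{master}) becomes $(2-6/u)n-2\rho y/\bar y$. The $y$ integrals are Euler beta functions, continued from $u<0$. They obey
\begin{gather}
B(2-u,-u)=-\frac{1-u}u\,B(1-u,1-u),\nonumber\\
B_2(u)\,B(1-u,1-u)\sin\pi u=\frac{\pi u}{(1-u)(2-u)}.
\end{gather}
All gamma functions thus cancel, and
\begin{equation}
\im S(u)=-\frac{2\pi}{\langle n\rangle}\Big\langle t_0\,\tau_0^{-u}\Big[\frac{2n}{1-u}-\frac{n+\rho}{2-u}\Big]\Big\rangle.\label{imS}
\end{equation}
In terms of the running coupling $\alpha_V(\tau)=4\pi/[\beta_0\ln(\tau/\tau_L)]$, the sum of the series is
\begin{align}
\im h&=-\frac{C_F}{2N_c\langle n\rangle}\Big\langle t_0\;{\rm P}\!\!\int_0^1dy\,\big[2n-(n+\rho)y\big]\,\alpha_V(y\tau_0)\Big\rangle\nonumber\\
&=-\frac{2\pi C_F}{N_c\beta_0\langle n\rangle}\Big\langle t_0\big[2n\,e^{-X}{\rm Ei}(X)-(n+\rho)\,e^{-2X}{\rm Ei}(2X)\big]\Big\rangle,\label{imh}
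\end{align}
with $X=\ln(\tau_0/\tau_L)$. The quantity $\tau_0m_b^2$ is the largest squared momentum transfer in the elastic scattering of $s$ on a charm quark. It sets the scale of the strong phase, and it is much smaller than $m_b^2$.

At $v=0$ the dispersive part simplifies as well. Put $\alpha=t/2$ in the $s$ term of Eq.~(\ref{master}) and $\alpha=1-t/2$ in the $b$ term. In both cases $\Delta_a=\alpha\lambda$ and $R_a/\Delta_a=2-2\sigma z\alpha/\lambda$, with $\lambda=(2-z)\alpha-\zb-i0$. The two terms join into one integral,
\begin{equation}
S(u)=2B_2(u)\int_0^1d\alpha\,(\alpha\lambda)^{-u}\Big[2-\frac6u+2\sigma\frac{z\alpha}\lambda\Big].\label{S0}
\end{equation}
Define
\begin{gather}
r=\frac{1-z}{2-z},\qquad L=\ln\zb-i\pi,\nonumber\\
Y=\ln^2\zb+\ln^2r+2\,{\rm Li}_2(r)-\frac{5\pi^2}3-2i\pi\ln(r\zb).
\end{gather}
Integration by parts and $\int_0^1d\alpha\,(\ln\alpha)/\lambda={\rm Li}_2(1/r-i0)/(2-z)$ give
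\begin{align}
\int_0^1\!d\alpha\,\ln(\alpha\lambda)&=rL-2,&\int_0^1\!d\alpha\,\frac{z\alpha}\lambda&=(1-2r)(1-rL),\nonumber\\
\int_0^1\!d\alpha\,\ln^2(\alpha\lambda)&=8+r(Y-4L),&\int_0^1\!d\alpha\,\frac{z\alpha}\lambda\ln(\alpha\lambda)&=(1-2r)\Big(rL-2-\frac{rY}2\Big).
\end{align}
Since $2B_2=1-u/2+(\pi^2/3-5/4)u^2+\dots$, we obtain $S=-6/u+s_0+s_1u+\dots$ with
\begin{align}
s_0&=-7+6rL+2\sigma(1-2r)(1-rL),\nonumber\\
s_1&=-\frac{15}2-2\pi^2+7rL-3rY+\sigma(1-2r)(3-rL+rY).
\end{align}
The first two orders of Eq.~(\ref{borel}) are then
\begin{gather}
h=\frac{\alpha_sC_F}{4\pi N_c}\big(V_1+\ah V_2+\dots\big),\nonumber\\
V_1=s_0-1-6\ell,\qquad V_2=s_1+\ell s_0-3\ell^2-\frac{65}{12}.\label{V12}
\end{gather}

For the sum we need $W(\tau)$. At $v=0$ one has $D_s+D_b=2D_1$, so the charm propagator cancels in Eq.~(\ref{loop}). Moreover $e=2(p_b-gp)/\zb$, with $g=(1+\sigma z)/\zb$. Denoting by $\langle\cdots\rangle_k$ the average over Euclidean directions at $k^2=-\tau$, we have
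\begin{equation}
W(\tau)=-8\,\Big\langle\frac{(k\cdot p)(k\cdot e)+\tau}{(\tau-2k\cdot p)(\tau+2k\cdot p_b)}\Big\rangle_k.
\end{equation}
We evaluate this for $\zb<0$, where there is no cut, and then continue in $\zb$. Because $p^2=0$, the polynomial $(k\cdot p)^N$ is harmonic. It selects one term of the Chebyshev expansion of the $b$ propagator,
\begin{equation}
\Big\langle\frac{(2k\cdot p)^N}{\tau+2k\cdot p_b}\Big\rangle_k=\frac\omega\tau\,\frac{(\zb\omega)^N}{N+1},\qquad
\omega=\frac{\sqrt{\tau^2+4\tau}-\tau}2.
\end{equation}
Summing over $N$, the average of the product of the two propagators is $-{\cal L}/(\tau\zb)$, with ${\cal L}=\ln(1-\zb\omega/\tau-i0)$. We cancel $k\cdot p$ and $k\cdot p_b$ against the denominators, and use $\langle k\cdot p/(\tau-2k\cdot p)\rangle_k=0$ and $\omega^2=\tau(1-\omega)$. This gives
\begin{equation}
W(\tau)=\frac{8{\cal L}}{\zb}-\frac{4(1+g)}{\zb^2}\,(\tau{\cal L}+\zb\omega)-2g(1-\omega).\label{W}
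\end{equation}

These results pass three checks. First, for $z\to0$ at fixed $x$ one has $R_a/\Delta_a=2n$, and Eq.~(\ref{master}) reproduces the all-order massless kernel, Eq.~(20) of Ref.~\cite{np}. Second, for $\sigma=+1$, $V_1$ equals $-18+12\ln(m_b/\mu)+f_I+\zb g_I$, with $f_I$ and $g_I$ taken from Eqs.~(2.22) and (2.23) of Ref.~\cite{cheng} at momentum fraction $1/2$. Third, Eq.~(\ref{W}) was derived without Feynman parameters for the integration. It tends to $-6/\tau$ at large $\tau$, and its imaginary part, which is supported on $\tau<r\zb=\tau_0$, reproduces Eq.~(\ref{imS}) at $v=0$.

\section{Numerical results and discussions}

We take $m_b=4.8$ GeV, $\mu=4.4$ GeV, $\alpha_s(\mu)=0.221$ and $\beta_0=25/3$. The NLO Wilson coefficients are \cite{bbl,cheng}
\begin{align}
C_{1,\dots,6}&=-0.185,\ 1.082,\ 0.014,\ -0.035,\ 0.009,\ -0.041,\nonumber\\
129\,C_{7,\dots,10}&=-0.002,\ 0.054,\ -1.292,\ 0.263.
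\end{align}
As in Ref.~\cite{zhang}, we use
\begin{gather}
m_{\psi(2S)}=3.686\ {\rm GeV},\quad m_{\eta_c(2S)}=3.639\ {\rm GeV},\quad\tau_{B^+}=1.638\ {\rm ps},\quad\tau_{B^0}=1.519\ {\rm ps},\nonumber\\
f_{\psi(2S)}=0.296\ {\rm GeV},\quad f_{\eta_c(2S)}=0.243\ {\rm GeV},\\
|V_{cb}|=0.0413,\quad|V_{cs}|=0.9734,\quad|V_{cd}|=0.2252,\quad\bar\rho=0.117,\quad\bar\eta=0.353.\nonumber
\end{gather}
For the form factors at the $2S$ masses we adopt the round values $f_+^K=0.85$, $f_0^K=0.50$, $f_+^\pi=0.60$ and $f_0^\pi=0.30$, which are representative of lattice QCD \cite{lattice}.

\begin{table}
\caption{The vertex correction for the $2S$ states. The upper part is for $v=0$. The lower part is for $m_c=1.5$ GeV, that is, $v^2=0.34$ for $\psi(2S)$ and $v^2=0.32$ for $\eta_c(2S)$.}
\begin{center}
\begin{tabular}{l|c|c}
\hline\hline
&$\psi(2S)$&$\eta_c(2S)$\\
\hline
$z,\ r,\ X$&$0.590,\ 0.291,\ 3.205$&$0.575,\ 0.298,\ 3.266$\\
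$V_1$&$-17.46-4.72i$&$-19.50-6.38i$\\
$V_2$&$-40.8-23.1i$&$-42.9-29.6i$\\
$h$, one loop&$-0.136-0.037i$&$-0.152-0.050i$\\
$h$, through $\beta_0\alpha_s^2$&$-0.183-0.063i$&$-0.202-0.084i$\\
$h$, all orders&$-0.225-0.126i$&$-0.236-0.159i$\\
\hline
$\im h$, one loop&$-0.042$&$-0.059$\\
$\im h$, all orders&$-0.141$&$-0.180$\\
\hline\hline
\end{tabular}\label{tab1}
\end{center}
\end{table}

Table \ref{tab1} lists the vertex corrections. The entries are direct evaluations of Eqs.~(\ref{imS}), (\ref{imh}) and (\ref{V12}), except for two quadratures done by hand. The $\xi$ average uses the three-point Gauss rule. The real part of Eq.~(\ref{pv}) uses the midpoint rule in $\ln\tau$ with step $X/4$, with $\tau_L$ and $\tau_0$ on cell boundaries and with Euler--Maclaurin corrections. For $\psi(2S)$ this rule reproduces $\re V_1$ and $\re V_2$ to about $0.01$.

The $\beta_0\alpha_s^2$ term increases the absorptive part by about $70\%$. The whole series multiplies it by $3.4$ for $\psi(2S)$ and by $3.2$ for $\eta_c(2S)$. The reason is the low scale $m_b\sqrt{\tau_0}\approx1.7$ GeV. Relativistic corrections add a further $12$--$14\%$.

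The ambiguity of the sum, measured by the residue at $\tau_L$, is $0.015$ in $\im h$ and below $0.01$ in $\re h$. For $\psi(2S)$, varying $n_f$ from 5 to 3 moves $\im h$ from $-0.115$ to $-0.134$, and replacing $m_b$ by $m_B$ gives $-0.128$. These variations do not estimate the terms with fewer powers of $\beta_0$.

At leading power $h_{\rm sp}$ is real, because the gluon is spacelike and the charm propagators cannot go on shell. The twist-2 formula, Eq.~(2.27) of Ref.~\cite{cheng}, gives a few times $10^{-2}$, and we allow $0\le h_{\rm sp}\le0.06$. Whatever the value of $h_{\rm sp}$ or of $C_1+C_2/3$, in this framework
\begin{equation}
|a_2|\ge C_2\,|\im h|.\label{min}
\end{equation}
The branching ratios are shown in Table \ref{tab2}, with the neutral modes obtained by isospin. After resummation the real part of $a_2$ nearly cancels, so the rates lie close to the minimum (\ref{min}). Their variation with $h_{\rm sp}$ falls from a factor of three or four at one loop to about $25\%$.

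\begin{table}
\caption{Branching ratios without penguin terms. The data and the pQCD central values are those listed in Ref.~\cite{zhang}. The next two columns are for $v=0$, and their ranges show only the variation $0\le h_{\rm sp}\le0.06$. The last column is the minimum (\ref{min}) for $m_c=1.5$ GeV. All our entries scale with the squares of the form factor and the decay constant; $f_{\eta_c(2S)}$ is uncertain by about $40\%$.}
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
\hline\hline
mode&data&pQCD&one loop&all orders&minimum\\
\hline
$\psi(2S)K^+\ (10^{-4})$&$6.27\pm0.24$&5.37&0.14--0.60&1.1--1.4&1.4\\
$\psi(2S)K^0\ (10^{-4})$&$6.2\pm0.5$&4.98&0.13--0.55&1.0--1.3&1.3\\
$\psi(2S)\pi^+\ (10^{-5})$&$2.44\pm0.30$&1.17&0.04--0.18&0.34--0.42&0.42\\
$\psi(2S)\pi^0\ (10^{-5})$&$1.17\pm0.19$&0.54&0.02--0.09&0.16--0.19&0.19\\
$\eta_c(2S)K^+\ (10^{-4})$&$3.4\pm1.8$&3.54&0.18--0.50&1.7--2.1&2.2\\
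$\eta_c(2S)K^0\ (10^{-4})$&--&3.29&0.16--0.47&1.6--1.9&2.0\\
$\eta_c(2S)\pi^+\ (10^{-6})$&--&9.03&0.36--1.0&3.5--4.3&4.5\\
$\eta_c(2S)\pi^0\ (10^{-6})$&--&4.19&0.17--0.48&1.6--2.0&2.1\\
\hline\hline
\end{tabular}\label{tab2}
\end{center}
\end{table}

The resummed $\eta_c(2S)K^+$ rate is compatible with Eq.~(\ref{data}), within large errors. The $\psi(2S)$ rates remain too small by a factor of about five to seven. The data require $|a_2|=0.33$ for $\psi(2S)K^+$. To obtain this from Eq.~(\ref{imh}) at $v=0$, the weighted mean of the coupling would have to be $1.8$, whereas the principal value gives $0.76$. A contribution outside our framework is therefore needed.

The $\psi(2S)\pi^+$ rate requires $|a_2|=0.37$. This agrees with the $K$ mode within the experimental error and a $10\%$ uncertainty in $f_+^\pi$. Since $h$ is the same for $\pi$ and $K$, higher-order vertex corrections cannot remove a deficit in the $\pi$ modes alone, and with these form factors there is no such deficit.

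We can also test the agreement with the $\psi(2S)K$ data found in Ref.~\cite{zhang}. That work takes $z=m_{\psi(2S)}^2/m_B^2=0.487$ and $\im V_1=-3\pi$. At this $z$, Eq.~(\ref{imS}) gives $\im V_1=-5.7$ for $v=0$, and $-6.8$ for the mass $m_c=1.275$ GeV used there. The amplitudes quoted in Ref.~\cite{zhang} for $B^0\to\psi(2S)K^0$, in units of $10^{-2}$, are $-1.49-3.42i$ for the factorizable diagrams and about $1.09-0.56i$ for the spectator diagrams. The term $-3.42i$ is proportional to $\im V_1$. Correcting this term alone multiplies the rate by $0.44$--$0.59$, which lowers the central value from $4.98\times10^{-4}$ to $(2.2\text{--}2.9)\times10^{-4}$.

We turn to the CP asymmetries. Since the calculated $\psi(2S)$ amplitude is incomplete, we now drop the framework of Sec.~II and keep only one assumption: \emph{the charm pair is created at the weak vertex and exchanges at most one gluon with the rest of the process}. The gluon may be hard or soft, and it may couple to the spectator. All diagrams of Ref.~\cite{zhang} are of this type.

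By the selection rule of Sec.~II, every octet operator then contributes to $B\to\psi P$ through its axial charm current alone. All nonfactorizable effects are contained in one unknown complex number $H$, which replaces $h+h_{\rm sp}$:
\begin{align}
a_2&=C_1+C_2/3+C_2H,\nonumber\\
a_i&=C_i+C_{i+1}/3+C_{i+1}H&&(i=3,9),\\
a_i&=C_i+C_{i+1}/3-C_{i+1}(H+H_0)&&(i=5,7).\nonumber
\end{align}
The real constant $H_0=4\alpha_s/3\pi$ comes from the different ultraviolet subtractions for the two chiralities \cite{cheng}. Put $a_P=a_3+a_5+a_7+a_9$ and $T=a_2+a_P$. Numerically, $a_P=-0.0077+0.0076H$ and $T=0.168+1.090H$. Eliminating $H$ gives
\begin{equation}
a_P=\delta+\kappa T,\qquad\delta=-0.0089,\qquad\kappa=0.007.\label{lin}
\end{equation}
Both $\delta$ and $\kappa$ are real short-distance numbers, and $\delta$ is dominated by the electroweak penguin. The rounding of the Wilson coefficients makes $\delta$ uncertain by about $10\%$.

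Write $\lambda_u/\lambda_c=\zeta(\bar\rho-i\bar\eta)$, with $\zeta=-1$ for $\pi$ and $\zeta=0.0535$ for $K$. The $B^\mp$ amplitudes are proportional to $A_\mp=T+\zeta(\bar\rho\mp i\bar\eta)a_P$. The measured branching ratio fixes $\bar a^2=(|A_-|^2+|A_+|^2)/2$, which replaces $|a_2|^2$ in Eq.~(\ref{width}). From Eq.~(\ref{lin}),
\begin{gather}
|A_-|^2-|A_+|^2=4\zeta\bar\eta\,\im(T^*a_P)=-4\zeta\bar\eta\,\delta\,\im T,\nonumber\\
\bar a^2=|T+\zeta\bar\rho\,a_P|^2+\zeta^2\bar\eta^2|a_P|^2\ \ge\ (1+\zeta\bar\rho\kappa)^2(\im T)^2.
\end{gather}
It follows that, for every $H$,
\begin{equation}
A_{CP}=-\frac{2\zeta\bar\eta\,\delta\,\im T}{\bar a^2},\qquad
|A_{CP}|\le\frac{2\bar\eta\,|\zeta\delta|}{(1+\zeta\bar\rho\kappa)\,\bar a}.\label{acp}
\end{equation}
Similarly, to first order in $\zeta$, the penguin shift of the phase $2\beta$ in $B^0\to\psi K_S$ obeys
\begin{equation}
|\Delta\phi_d|=2\zeta\bar\eta\,|\re(a_P/T)|\le2\zeta\bar\eta\,(\kappa+|\delta|/\bar a).
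\end{equation}
With the central values $\bar a=0.37$ for $\pi$ and $\bar a=0.33$ for $K$, we obtain
\begin{gather}
|A_{CP}(\psi(2S)\pi^+)|\le1.7\%,\qquad|A_{CP}(\psi(2S)K^+)|\le0.10\%,\nonumber\\
|\Delta\phi_d(\psi(2S)K_S)|\le0.08^\circ.\label{bounds}
\end{gather}

For $\psi(2S)K_S$, Ref.~\cite{fnw} finds $1.33\%$ for the direct asymmetry and $0.74^\circ$ for the phase shift. Our limits are about ten times smaller, but they rest on a stronger assumption. That work allows a matrix element $v_8$ of the octet vector operator, which needs at least two gluons. A value $|v_8|\approx0.03$ would roughly double our limits. A violation of Eq.~(\ref{bounds}) would thus point to multi-gluon exchange or to new physics, and would not by itself establish the latter.

Equation (\ref{acp}) describes the interference of an almost real penguin amplitude with the strong phase of $a_2$. This mechanism was used in Ref.~\cite{hou}, with an assumed phase, to discuss new physics. Our calculation supplies the absorptive part. If we suppose in addition that the missing part of the amplitude is real, Table \ref{tab1} gives the estimates
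\begin{equation}
A_{CP}(B^+\to\psi(2S)\pi^+)\approx+0.7\%,\qquad A_{CP}(B^+\to\psi(2S)K^+)\approx-0.05\%.
\end{equation}
This supposition can be tested with $J/\psi$, for which Eq.~(\ref{imh}) gives $\im h=-0.140$ at $v=0$. Let $\bar a$ range from $0.26$, the value extracted in Ref.~\cite{cheng}, to $0.33$. The difference of asymmetries in Eq.~(\ref{lhcb}) is then $+(0.9\text{--}1.5)\%$, in agreement with the measured sign and size. The one-loop absorptive part would give only $+(0.3\text{--}0.5)\%$.

For $\eta_c(2S)$ the selection rule is reversed. The allowed octet current is the vector current, and this is the current that the up-quark loop generates. In the expansion of Ref.~\cite{fnw}, the loop adds to the penguin amplitude a term $C_2H$ times a function whose imaginary part is $-\alpha_s/6$. Then $\kappa$ is no longer real, and Eq.~(\ref{acp}) fails. If the octet term dominates the amplitude, the loop contributes about $\bar\eta\alpha_s/3\approx2.6\%$ to $A_{CP}(\eta_c(2S)\pi^+)$. This is only an estimate. It indicates, however, that the value of order $10^{-5}$ in Ref.~\cite{zhang}, where the loop is omitted, should not be used as a Standard Model limit.

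\section{Summary}

We have derived the leading-power vertex corrections to $B\to\psi P$ and $B\to\eta_cP$ to all orders in $\beta_0\alpha_s$, with the exact dependence on the charmonium mass and the charm velocity. The result contains the known massless series, and the known one-loop correction at zero velocity, as limits. It is not a complete two-loop calculation, since terms with fewer powers of $\beta_0$ are not included.

For the $2S$ states the higher orders more than triple the absorptive part, and they make the rates much less sensitive to spectator scattering. They bring $B^+\to\eta_c(2S)K^+$ into the measured range. They do not explain the $\psi(2S)$ rates, and the pQCD prediction for $\psi(2S)K$ drops by about half once the masses are kept in its absorptive part.

Under the single-gluon assumption, charge conjugation and the measured rates limit the direct CP asymmetries to $1.7\%$ in $\psi(2S)\pi^+$ and $0.10\%$ in $\psi(2S)K^+$. The argument does not extend to $\eta_c(2S)\pi$, where we estimate that a few percent is possible in the Standard Model.

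\end{document}
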